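\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.  }\em}{\smallskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{Simpler Online Matrix-Vector Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsen and Williams [SODA'17] showed that an $n\times n$ Boolean matrix can be multiplied by an online stream of Boolean vectors in $n^2/2^{\Omega(\sqrt{\log n})}$ amortized randomized time per vector, with no preprocessing, once the stream has length $2^{\omega(\sqrt{\log n})}$. We give a short proof of their theorem. Our algorithm scans each row up to its first relevant $1$, and skips the zeros that recent queries have already exposed. Every query runs the same three steps, and the analysis is one charging argument. Apart from a Chernoff bound, the only result we import is Coppersmith's rectangular matrix multiplication.

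Two short additions make the algorithm deterministic, and give a deterministic cell probe data structure with $O(n^{3/2}\sqrt{(\log n)/w})$ probes per query, for word size $w$.
\end{abstract}

\section{Introduction}

This paper is about the following task, in which sums are ORs and products are ANDs.

\begin{problem}[Online Matrix-Vector Multiplication (OMV)]
A matrix $A\in\{0,1\}^{n\times n}$ is fixed, and query vectors $v_1,\ldots,v_t\in\{0,1\}^n$ arrive one by one. Each product $Av_k$ must be reported before the next vector is revealed.
\end{problem}

Henzinger \emph{et al.}~\cite{HKNS15} conjectured that $n$ queries cannot be answered in $O(n^{3-\eps})$ time for any $\eps>0$, and derived lower bounds for many dynamic problems from this. The 3SUM and APSP conjectures have recently been refuted~\cite{AV26}, but to our knowledge the OMV conjecture still stands (see~\cite{AASW26}). Table lookup saves a factor of $\log^2 n$ over the obvious algorithm~\cite{Wil07}. The best bound we know of is due to Larsen and Williams~\cite{LW17}, who save a factor of $2^{\Omega(\sqrt{\log n})}$.

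Their proof has three layers. First, OMV is reduced to queries of the form $u^TAv$, following~\cite{HKNS15,VW10}. Second, these queries are answered by a six-step procedure. It samples to detect dense submatrices, stores sparse submatrices with lists of their ones, samples again to estimate how much of the query lies outside the stored submatrices, and then chooses between brute force and listing the remaining entries. Third, the listing is done by adapting the Orthogonal Vectors algorithm of Abboud, Williams and Yu~\cite{AWY15}.

Later variants build on the same list of stored submatrices. Chakraborty, Kamma and Larsen~\cite{CKL18} compute $Av$ directly in the cell probe model, using sampling and lists of ones. Krapivin, Przybocki and Subercaseaux~\cite[Section~4.1]{KPS26} answer submatrix queries deterministically in $n^2/2^{\Omega(\sqrt{\log n})}$ time after a preprocessing stage. Both steps of their query procedure call on the Orthogonal Vectors algorithm of Chan and Williams~\cite{CW21}.

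\subsection{Our Results}

\paragraph{A simpler proof.} We reprove the main theorem of~\cite{LW17}. The statement below covers, in particular, their range $t=2^{\omega(\sqrt{\log n})}$.

\begin{theorem}[Larsen and Williams]\label{thm:main}
There is a randomized algorithm that, without preprocessing $A\in\{0,1\}^{n\times n}$, answers any $t\ge 2^{\sqrt{\log n}}$ OMV queries in $n^2/2^{\Omega(\sqrt{\log n})}$ amortized time per query, and succeeds with high probability.\footnote{Precisely: the time bound always holds, and for any desired constant $c$, any given $n^c$ of the answers are all correct with probability at least $1-n^{-c}$. Theorem~\ref{thm:det} eliminates errors altogether, for every $t$.}
\end{theorem}

The first two layers above are replaced by a left-to-right scan of each row. We need no reduction to $u^TAv$, no sampling of matrix entries, no lists of ones, no size estimate and no brute-force case. From the third layer we need only one simple test, which we prove in full.

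Two ideas come from earlier work. Remembering submatrices from past queries, and using fast matrix multiplication to find the entries outside them, is the idea of Larsen and Williams. Our test (Lemma~\ref{lem:open}) is an instance of the method of~\cite{Wil14,AWY15}, which evaluates a Razborov--Smolensky polynomial~\cite{Raz87,Smo87} by a rectangular matrix product. Our contribution is the algorithm around this test, and its analysis.

\paragraph{Two extensions.} The next two results are not used in the proof of Theorem~\ref{thm:main}. Since randomness enters only through the test, the technique of Chan and Williams~\cite{CW21} removes it.

\begin{theorem}\label{thm:det}
The algorithm of Theorem~\ref{thm:main} can be made deterministic.
\end{theorem}

In the cell probe model, where only memory accesses are counted, Larsen and Williams answer a query with $O(n^{7/4}/\sqrt w)$ probes. The randomized structure of~\cite{CKL18} uses $O(n^{3/2}\sqrt w\log n)$ probes. The left-to-right scan gives the following.

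\begin{theorem}\label{thm:probe}
For word size $w\le n$, there is a deterministic cell probe data structure that stores $A$ and $O(n^{3/2}\sqrt{w\log n})$ further bits, and computes any product $Av$ with $O(n^{3/2}\sqrt{(\log n)/w})$ probes in the worst case.
\end{theorem}

\subsection{Intuition}

To compute the $i$th bit of $Av$, walk along row $i$ through the columns selected by $v$, and stop at the first $1$. Every entry passed on the way is a zero, and we never need to read it again. If known zeros could be skipped for free, $t$ queries would therefore cost only $O(n^2+tn)$ reads. We make skipping cheap by giving up a little in three places, each governed by one parameter $s=2^{\Theta(\sqrt{\log n})}$.
\begin{enumerate}
\item We round each stopping point down to a multiple of $n/s$. The zeros exposed by a query then form a union of just $s$ rectangles. The rounding wastes at most $n/s$ reads per row.
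\item We skip whole segments of $s$ consecutive entries. One matrix product with $n^2/s$ outputs, repeated $O(\log n)$ times, tells us which segments can be skipped. Any other segment costs at most $s$ reads, and contains an entry that is new to us.
\item We forget everything after $s^2$ queries, which keeps the number of rectangles small. Learning the matrix again costs $O(sn^2)$ reads, or $O(n^2/s)$ per query.
\end{enumerate}

\section{Simpler Online Matrix-Vector Multiplication}

Our goal in this section is the following.

\begin{reminder}{Theorem~\ref{thm:main}}
There is a randomized algorithm that, without preprocessing $A\in\{0,1\}^{n\times n}$, answers any $t\ge 2^{\sqrt{\log n}}$ OMV queries in $n^2/2^{\Omega(\sqrt{\log n})}$ amortized time per query, and succeeds with high probability.
\end{reminder}

We work on a word RAM with $\Theta(\log n)$-bit words. Logarithms are to base $2$, and $\tilde O$ hides $\poly(\log n)$ factors. Padding implicitly with zeros, we assume that $n$ is a sufficiently large power of two. Put
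\[
\sigma=\left\lfloor \tfrac1{20}\sqrt{\log n}\right\rfloor,\qquad s=2^{\sigma},
\]
so that $s^2$ divides $n$. Split the columns into $n/s$ consecutive \emph{blocks} $B_1,\ldots,B_{n/s}$ of length $s$. A \emph{segment} is a set of entries $\{i\}\times B_b$. We identify a query $v$ with the set $V=\{j: v[j]=1\}$.

A \emph{rectangle} is a product of a set of rows and a set of columns, stored as two indicator vectors. Given a list $L$ of rectangles, an entry $(i,j)$ is \emph{covered} if it lies in one of them. A segment is \emph{open} if it contains an uncovered entry $(i,j)$ with $j\in V$. We prove the following lemma after analyzing the algorithm.

\begin{lemma}\label{lem:open}
Let $c$ be any constant. Given $V$ and a list $L$ of fewer than $s^3$ rectangles, we can determine which segments are open in $\tilde O(n^2/s)$ time, with error probability at most $n^{-c}$.
\end{lemma}

\paragraph{The data structure.} Divide the queries into \emph{phases} of $s^2$ consecutive queries. We keep only a list $L$ of rectangles on which $A$ is zero, and we empty it at the start of each phase.

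\paragraph{Query answering.} On a query $V$:
\begin{enumerate}
\item {\bf Find the open segments,} using Lemma~\ref{lem:open}.
\item {\bf Scan.} In each row $i$, go through the open segments from left to right, reading the entries $A(i,j)$ with $j\in V$, and stop at the first $1$. Let $f(i)$ be its column, or $\infty$ if no $1$ is found. Report that the $i$th bit of $Av$ is $1$ if and only if $f(i)<\infty$.
\item {\bf Record the zeros.} For each $\theta\in\{n/s,\,2n/s,\,\ldots,\,n\}$, add to $L$ the rectangle
\[
\{i: f(i)>\theta\}\times\{j\in V: j\le\theta\}.
\]
\end{enumerate}
Each query adds $s$ rectangles, so $|L|<s^3$ in step 1, as the lemma requires. Consider a phase in which step 1 makes no error.

\paragraph{Correctness.} Suppose that $A$ is zero on every rectangle of $L$, as is true when $L$ is empty. Then each entry with $A(i,j)=1$ and $j\in V$ is uncovered, so it lies in an open segment. Hence step 2 finds
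\[
f(i)=\min\{j\in V: A(i,j)=1\},
\]
where $\min\emptyset=\infty$. It follows that the answer is right, and that $A$ is also zero on the rectangles added in step 3.

\paragraph{Running time.} A query takes $\tilde O(n^2/s)$ time, plus $O(s)$ for each segment scanned in step 2. We claim that a whole phase scans at most $2n^2$ segments. The values of $\theta$ cut the columns into $s$ \emph{strips}, each made of $n/s^2$ blocks. A segment scanned in row $i$ is of one of two kinds.
\begin{itemize}
\item \emph{Its strip contains $f(i)$.} There are at most $n/s^2$ such segments per row and query, and so at most $n^2$ in the phase.
\item \emph{Its strip ends at a column $\theta<f(i)$.} Being open, the segment contains an uncovered entry $(i,j)$ with $j\in V$ and $j\le\theta$. Charge the segment to this entry. Step 3 covers the entry, so it is never charged again in this phase. Thus there are at most $n^2$ such segments as well.
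\end{itemize}
A phase therefore takes $s^2\cdot\tilde O(n^2/s)+O(s\cdot n^2)=\tilde O(sn^2)$ time. If a phase exceeds this bound, which can happen only after an error, we answer its remaining queries arbitrarily. For $t\ge 2^{\sqrt{\log n}}\ge s^2$, the amortized time is
\[
\frac{\lceil t/s^2\rceil}{t}\cdot\tilde O(sn^2)=\tilde O(n^2/s)=n^2/2^{\Omega(\sqrt{\log n})}.
\]
A given phase contains an error with probability at most $s^2n^{-c}$, where $c$ is as large as we like, and errors do not carry over to later phases. A union bound now gives Theorem~\ref{thm:main}, once we have proved the lemma.

\paragraph{Finding the open segments.} We use the following classical result.

\begin{theorem}[Coppersmith~\cite{Cop82}; see {\cite[Appendix~C]{Wil14}}]\label{thm:cop}
Over a prime field of size at most $\poly(N)$, an $N\times r$ matrix and an $r\times N$ matrix with $r\le N^{0.1}$ can be multiplied deterministically in $N^2\poly(\log N)$ time.
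\end{theorem}

Applying it $s$ times with $N=n/s\ge n^{0.9}$, we get:
\begin{equation}\label{eq:mm}
\text{for $r\le n^{0.09}$, the product of an $n\times r$ and an $r\times(n/s)$ matrix takes $\tilde O(n^2/s)$ time.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Let the rectangles be $U_k\times V_k$ for $k=1,\ldots,d$, where $d<s^3$, and let $x_k$ and $y_k$ be the indicator functions of $U_k$ and $V_k$. Put $p=\sigma+1$. Draw independent uniform bits $z_j$ and $\rho_{\ell,k}$ for $j\in[n]$, $\ell\in[p]$ and $k\in[d]$. Over $\F_2$, define
\[
P(i,j)=z_j\prod_{\ell=1}^{p}\Bigl(1+\sum_{k=1}^{d}\rho_{\ell,k}\,x_k(i)\,y_k(j)\Bigr),
\qquad
Q(i,b)=\sum_{j\in B_b\cap V}P(i,j).
\]
If $(i,j)$ is uncovered, then $P(i,j)=z_j$, and $z_j$ occurs in no other term of $Q(i,b)$. So $\Pr[Q(i,b)=1]=1/2$ when the segment $\{i\}\times B_b$ is open. If $(i,j)$ is covered, then $P(i,j)$ is a product of $p+1$ independent uniform bits, and equals $1$ with probability $1/(4s)$. So $\Pr[Q(i,b)=1]\le 1/4$ when the segment is not open.

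To compute $Q$, set $x_0=y_0=1$ and $\rho_{\ell,0}=1$, and multiply out the product. This gives $Q=GH$, where for $\kappa=(k_1,\ldots,k_p)\in\{0,\ldots,d\}^p$,
\[
G(i,\kappa)=\prod_{\ell=1}^p x_{k_\ell}(i),
\qquad
H(\kappa,b)=\sum_{j\in B_b\cap V}z_j\prod_{\ell=1}^p\rho_{\ell,k_\ell}\,y_{k_\ell}(j).
\]
The inner dimension is $r=(d+1)^p\le 2^{3\sigma(\sigma+1)}\le 2^{6\sigma^2}\le n^{0.09}$. We can write down $G$ and $H$ in $O(nrp)$ time, so by~\eqref{eq:mm} we obtain $Q$ in $\tilde O(n^2/s)$ time.

Repeat this $O(\log n)$ times independently, and declare a segment open if its entry of $Q$ is $1$ in more than $3/8$ of the trials. By a Chernoff bound and a union bound, all segments are classified correctly with probability at least $1-n^{-c}$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Removing the Randomness}

To prove Theorem~\ref{thm:det}, it suffices to give a deterministic version of Lemma~\ref{lem:open}. Following Chan and Williams~\cite{CW21}, we sum over a small-bias space and work modulo a power of two. The space is the one of Alon \emph{et al.}~\cite{AGHP92}.

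\begin{proof}[Proof of Theorem~\ref{thm:det}]
As before, let the rectangles be $U_k\times V_k$ for $k\in[d]$, where $d<s^3$. Let $q=s^4$. Identify the field $\F_q$ linearly with $\F_2^{4\sigma}$, and write $\langle\cdot,\cdot\rangle\in\{0,1\}$ for the inner product modulo $2$. For $K\subseteq[d]$, define the integer
\[
\phi(K)=\sum_{\alpha,\beta\in\F_q}\ \prod_{k\in K}(-1)^{\langle\alpha^k,\beta\rangle}
=q\cdot\Bigl|\Bigl\{\alpha\in\F_q:\sum_{k\in K}\alpha^k=0\Bigr\}\Bigr|.
\]
Then $\phi(\emptyset)=q^2$. For $K\ne\emptyset$ we have $0\le\phi(K)\le qd<q^2/s$, since a nonzero polynomial of degree at most $d$ has at most $d$ roots. Let $K(i,j)=\{k:(i,j)\in U_k\times V_k\}$, and put
\[
\Phi(i,b)=\sum_{j\in B_b\cap V}\phi(K(i,j)).
\]
The segment $\{i\}\times B_b$ is open if and only if $\Phi(i,b)\ge q^2$. Since $0\le\Phi(i,b)\le sq^2=2^{9\sigma}$, it is enough to compute $\Phi$ modulo $m=2^{9\sigma+1}$.

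Substitute $(-1)^e=1-2e$, valid for $e\in\{0,1\}$, into the definition of $\phi$ and multiply out:
\[
\phi(K)=\sum_{I\subseteq K}\gamma_I,
\qquad
\gamma_I=(-2)^{|I|}\cdot\bigl|\{(\alpha,\beta):\langle\alpha^k,\beta\rangle=1\text{ for all }k\in I\}\bigr|.
\]
The terms with $|I|>9\sigma$ vanish modulo $m$. Hence $\Phi\equiv GH\pmod m$, where for $I\subseteq[d]$ with $|I|\le9\sigma$,
\[
G(i,I)=\prod_{k\in I}x_k(i),
\qquad
H(I,b)=\Bigl(\gamma_I\sum_{j\in B_b\cap V}\ \prod_{k\in I}y_k(j)\Bigr)\bmod m.
\]
The inner dimension is $r\le(d+1)^{9\sigma}\le2^{27\sigma^2}\le n^{0.09}$. The entries of the integer product $GH$ lie between $0$ and $rm<n$, so we can compute it by~\eqref{eq:mm} modulo a prime between $n$ and $2n$. As $q=n^{o(1)}$, direct computation finds the prime, the field $\F_q$, the numbers $\gamma_I$ and the matrices $G,H$ in $\tilde O(nr)$ time.
\end{proof}

\subsection{The Scan in the Cell Probe Model}

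When computation is free, we can skip known entries one at a time, and no rounding is needed. The greedy preprocessing below is that of~\cite{LW17}, with rectangles replaced by the regions that our scan visits.

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
For $V\subseteq[n]$, let $f_V(i)=\min\{j\in V:A(i,j)=1\}$, and call
\[
S_V=\{(i,j): j\in V,\ j\le f_V(i)\}
\]
the \emph{staircase} of $V$. The pair $(V,f_V)$ takes $O(n\log n)$ bits, and determines both $S_V$ and the values of $A$ on it. Put $\tau=n^{3/2}\sqrt{(\log n)/w}$.

\emph{Preprocessing.} As long as some $S_V$ has more than $\tau$ entries outside the staircases stored so far, store $(V,f_V)$. This happens at most $n^2/\tau$ times, so we store $O((n^3\log n)/\tau)=O(\tau w)$ bits besides $A$.

\emph{Query answering.} Given $V$, read all stored pairs with $O(\tau)$ probes. Scan each row through the columns of $V$ up to its first $1$, probing $A$ only at entries outside the stored staircases. The scan visits exactly $S_V$. Since the preprocessing has stopped, it makes at most $\tau$ probes.
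\end{proof}

\section{Conclusion}

The Larsen--Williams bound follows from a row scan that remembers its zeros, together with one use of the polynomial method. We have not improved the bound, but the proof shows where it comes from. The scan and its analysis work for any $s$ such that $s^2$ divides $n$. Only Lemma~\ref{lem:open} limits $s$, because its inner dimension $s^{\Theta(\log s)}$ must stay below a small power of $n$. A version of that lemma for $s=n^{\eps}$, with any fixed $0<\eps<1/2$, would refute the OMV conjecture. This parallels the observation in~\cite{LW17} about listing orthogonal vectors.

\begin{thebibliography}{AGHP92}

\bibitem[AASW26]{AASW26}
A.~Abboud, S.~Akmal, R.~Safier, and N.~Wallheimer.
Lower bounds for structured OMv, APSP, and triangle detection.
arXiv:2611.39095, 2026.

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
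\emph{Random Structures \& Algorithms}, 3(3):289--304, 1992.

\bibitem[AV26]{AV26}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem[AWY15]{AWY15}
A.~Abboud, R.~Williams, and H.~Yu.
More applications of the polynomial method to algorithm design.
In \emph{SODA}, 2015.

\bibitem[CKL18]{CKL18}
D.~Chakraborty, L.~Kamma, and K.~G. Larsen.
Tight cell probe bounds for succinct Boolean matrix-vector multiplication.
In \emph{STOC}, 2018. arXiv:1711.04467.

\bibitem[Cop82]{Cop82}
D.~Coppersmith.
Rapid multiplication of rectangular matrices.
\emph{SIAM J. Comput.}, 11(3):467--471, 1982.

\bibitem[CW21]{CW21}
T.~M. Chan and R.~Williams.
Deterministic APSP, orthogonal vectors, and more: Quickly derandomizing Razborov-Smolensky.
\emph{ACM Trans. Algorithms}, 17(1), 2021.

\bibitem[HKNS15]{HKNS15}
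M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak.
Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture.
In \emph{STOC}, 2015.

\bibitem[KPS26]{KPS26}
A.~Krapivin, B.~Przybocki, and B.~Subercaseaux.
The CNF encoding complexity of Boolean functions.
arXiv:2611.05614, 2026.

\bibitem[LW17]{LW17}
K.~G. Larsen and R.~Williams.
Faster online matrix-vector multiplication.
In \emph{SODA}, 2017. arXiv:1605.01695.

\bibitem[Raz87]{Raz87}
A.~A. Razborov.
Lower bounds on the size of bounded depth circuits over a complete basis with logical addition.
\emph{Mathematical Notes}, 41(4):333--338, 1987.

\bibitem[Smo87]{Smo87}
R.~Smolensky.
Algebraic methods in the theory of lower bounds for Boolean circuit complexity.
In \emph{STOC}, 1987.

\bibitem[VW10]{VW10}
V.~Vassilevska Williams and R.~Williams.
Subcubic equivalences between path, matrix and triangle problems.
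In \emph{FOCS}, 2010.

\bibitem[Wil07]{Wil07}
R.~Williams.
Matrix-vector multiplication in sub-quadratic time (some preprocessing required).
In \emph{SODA}, 2007.

\bibitem[Wil14]{Wil14}
R.~Williams.
Faster all-pairs shortest paths via circuit complexity.
In \emph{STOC}, 2014. Full version: arXiv:1312.6680.

\end{thebibliography}

\end{document}
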